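# CONSERVED QUANTITIES, GAUGE INVARIANTS AND SHARP WELL-POSEDNESS OF THE PERIODIC SASA–SATSUMA HIERARCHY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conservation laws of the Sasa–Satsuma equation (SSE) are used to solve its periodic Cauchy problem at the optimal Sobolev regularity, for both signs of the nonlinearity and data of any size. The SSE is shown to be globally well-posed in $L^2$ on the open, dense, invariant set $\int u^2dx\neq0$. In $H^s$, $0\le s<1/2$, its flow is discontinuous exactly at the nonzero data with $\int u^2dx=0$, and only an overall phase is lost there. The corresponding statement is proved for every member of the hierarchy. For the flow of order $2k+1$ the two thresholds are $k-1$ and $k-1/2$, and both are sharp.

## I. Introduction

Third order corrections to the nonlinear Schrödinger equation describe short pulses in optical fibres. One of their integrable cases is the Sasa–Satsuma equation [1], which in a moving frame reads
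$$u_t+u_{xxx}+\sigma\big(6|u|^2u_x+3(|u|^2)_xu\big)=0,\qquad\sigma=\pm1. \tag{1}$$
Ghosh, Kundu and Nandy [2] obtained infinitely many conserved quantities of (1) from a formal series solution of a Riccati equation. They also gauge transformed its Lax pair into one of Landau–Lifshitz type. A bi-Hamiltonian structure and a recursion operator are given by Sergyeyev and Demskoi [3], who also record the conservation of $\int u^2dx$. These results are algebraic, and do not say on which phase space the hierarchy defines a dynamical system.

On the circle $\mathbb T=\mathbb R/\mathbb Z$, the closest result known to us is Takaoka's local well-posedness theorem in $H^s$, $s\ge1/2$, for higher order Schrödinger equations [4]. For real $u$, equation (1) is the modified KdV equation (mKdV). This is globally well-posed in $L^2$ (Kappeler and Topalov [5], Forlano [6]) and ill-posed below $L^2$ (Molinet [7]). The complex mKdV equation of Hirota is already ill-posed below $H^{1/2}$, since its momentum rotates the phase infinitely fast (Chapouto [8]). As noted in [6], this is why the real theory does not extend to that equation on the circle.

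Our aim is to show that both behaviours occur in the SSE, and to determine exactly where. Let $\Phi_k^t$, $k\ge1$, be the flow of order $2k+1$ of the hierarchy, defined in (12) below. The case $k=1$ is (1). Following the notion of solution in [5], call $\Phi_k$ *regular* at $u_0\in H^s(\mathbb T)$ if, whenever smooth data tend to $u_0$ in $H^s$, their solutions converge in $C([-t_0,t_0];H^s)$ for every $t_0$. Call it *regular modulo a phase* if they converge in $C([-t_0,t_0];H^s/U(1))$. By a diagonal argument, the limit depends continuously on $u_0$ within the set of regular points.

**Theorem.** *Let $\sigma=\pm1$ and $k\ge1$.*

1. *Smooth periodic data have unique global smooth solutions, and all the flows commute. For every $s\ge0$, the joint orbit of an $H^s$-precompact set of smooth data under all the flows is $H^s$-precompact.*
2. *If $s\ge k-1$, then $\Phi_k$ is regular modulo a phase at every $u_0\in H^s$.*
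3. *If $s\ge k-1$, then $\Phi_k$ is regular at $u_0\in H^s$ if and only if*
$$s\ge k-\tfrac12,\qquad\text{or}\qquad\int_{\mathbb T}u_0^2\,dx\ne0,\qquad\text{or}\qquad u_0=0.$$
*Otherwise, for every $t_0>0$ there are smooth $u_n,u_n'\to u_0$ in $H^s$ with*
$$\sup_{0\le t\le t_0}\|\Phi_k^tu_n-\Phi_k^tu_n'\|_{L^2}\to2\|u_0\|_{L^2}.$$
4. *If $s<k-1$, then $\Phi_k$ is not regular, even modulo a phase, at any smooth, real, nonconstant $u_0$.*

We use the method of commuting flows of Killip and Vişan [9] (see also [6, 10]). Sobolev norms are controlled by a generating function, as in [11, 12] and, for $3\times3$ Lax operators, [13]. The new step is to run the method on gauge invariants, whose evolution does not contain the most singular term of the Lax pair. The phase is then recovered from $\int u^2dx$. The negative results build on the mechanisms of [7, 8], and part 4 for $k=1$ is essentially Molinet's theorem.

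Section II treats the Riccati equation for rough potentials, and section III proves part 1. Section IV proves part 2 and regularity when $\int u_0^2dx\neq0$. Section V completes part 3, section VI proves part 4, and section VII concludes.

## II. Riccati Equation and Its Expansion

Write $\langle f\rangle=\int_0^1f\,dx$, $\|f\|=\|f\|_{L^2}$ and $\partial=\partial_x$. Identify $u$ with the column $q=\sqrt2(\operatorname{Re}u,\operatorname{Im}u)^T$, so that multiplication by $i$ becomes $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. In blocks of sizes $2$ and $1$, the Lax matrix is
$$U(\lambda)=\lambda\Pi+Q,\qquad\Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad Q=Q(q)=\begin{pmatrix}0&q\\-\sigma q^T&0\end{pmatrix}.$$
For real $\lambda=1/h$ its Riccati equation is
$$\Gamma_x=q-\lambda\Gamma+\sigma(q\cdot\Gamma)\Gamma. \tag{2}$$
With $R_h=(1+h\partial)^{-1}$, this is equivalent to $\Gamma=hR_h(q+\sigma(q\cdot\Gamma)\Gamma)$.

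The operator $R_h$ has norm one on every $L^r$. By Cauchy–Schwarz in Fourier space, $\|hR_hf\|_\infty\le C|h|^{1/2}\|f\|$ for $|h|\le1$. Call $h$ *admissible* if $0<|h|(1+\|q\|)^2<c_0$, where $c_0$ is a small absolute constant. The contraction principle then gives a unique periodic solution with $\|\Gamma\|_\infty\le1/2$, and $\|\Gamma\|_\infty\le C|h|^{1/2}\|q\|$. It also shows that the linearization of (2) in $\Gamma$ has no nonzero periodic solution.

The solution is continuous in $h$ and Lipschitz in $q$ from $L^2$ to $L^\infty$. Iterating (2) shows that $q\mapsto\Gamma$ is smooth from $H^s$ to $H^{s+1}$ for $s\ge0$. This map commutes with $O(2)$, and it is injective because
$$q=A^{-1}(\Gamma_x+\lambda\Gamma),\qquad A=I+\sigma\Gamma\Gamma^T. \tag{3}$$

Put $\Gamma=h\gamma$ and $\Gamma_\pm=\Gamma(\pm h)$. Introduce the column $\psi=(\Gamma_+^T,1)^T$, the row $\eta=(\sigma\Gamma_-^T,1)$, and
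$$\alpha(h)=\langle q\cdot\gamma\rangle,\qquad P(h)=\frac{\psi\eta}{\eta\psi}=\frac1{1+\sigma\Gamma_+\cdot\Gamma_-}\begin{pmatrix}\sigma\Gamma_+\Gamma_-^T&\Gamma_+\\\sigma\Gamma_-^T&1\end{pmatrix}. \tag{4}$$
Equation (2) gives
$$\psi_x=U\psi-(\lambda-\sigma q\cdot\Gamma_+)\psi,\qquad\eta_x=-\eta U+(\lambda+\sigma q\cdot\Gamma_-)\eta,\qquad P_x=[U,P]. \tag{5}$$

Solving (2) in powers of $h$ produces series $\alpha\sim\sum\alpha_jh^j$ and $P\sim\sum P_jh^j$, with $P_0=\Pi$ and $P_1=Q$. Up to normalization, the $\alpha_{2m}$ are the charges of [2]. The $P_j$ are differential polynomials, in which a monomial of degree $d$ carries $j-d$ derivatives. We denote blocks by superscripts. By (4), modulo terms of degree at least three, for $j\ge1$,
$$P_j^{12}=(-\partial)^{j-1}q,\quad P_j^{21}=-\sigma\partial^{j-1}q^T,\quad P_j^{11}=-\sigma\!\!\sum_{a+b=j-2}\!\!(-1)^a\partial^aq\,\partial^bq^T,\quad P_j^{22}=-\operatorname{tr}P_j^{11}. \tag{6}$$

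We shall use the standard product estimate
$$H^{r-i}\cdot H^{r-j}\subset H^{r-i-j}\qquad(r>\tfrac12,\quad i,j\ge0,\quad i+j\le2r). \tag{7}$$
In particular, a monomial with $n\le2r$ derivatives is continuous from $H^r$ to $H^{r-n}$.

**Lemma 1.** *Let $m\ge0$ be an integer, and let $h\to0$.*

*(a) Uniformly on precompact subsets of $H^m$, $P(h)=\sum_{j\le2m+2}h^jP_j+o(h^{2m+2})$ in $H^{-m-1}$. These $P_j$ are continuous from $H^m$ to $H^{-m-1}$.*

*(b) On bounded subsets of $H^m\cap L^4$, with $\nu=2$,*
$$\alpha(h)=\sum_{j\le2m+1}\alpha_jh^j+(-1)^{m+1}h^{2m}N_h(q)+O(|h|^{2m+\nu}),\qquad N_h(q)=\sum_{\xi\in2\pi\mathbb Z}\frac{h^2\xi^{2m+2}}{1+h^2\xi^2}|\hat q(\xi)|^2.$$
*For $m=0$ this holds on bounded subsets of $L^2$ with $\nu=1$.*

*(c) On bounded subsets of $C^\infty$, both series are asymptotic to all orders, in every Sobolev norm, and may be differentiated in $q$.*

*Proof.* From $\gamma=R_h(q+\sigma h^2(q\cdot\gamma)\gamma)$ we have
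$$\alpha(h)=\sum_\xi\frac{|\hat q(\xi)|^2}{1+h^2\xi^2}+\sigma h^2\big\langle(R_{-h}q\cdot\gamma)(q\cdot\gamma)\big\rangle. \tag{8}$$
Also
$$\Big\|hR_hq-\sum_{j\le2m+1}h^{j+1}(-\partial)^jq\Big\|_{H^{-m-1}}\le h^{2m+2}\|h\partial R_hq\|_{H^m}=o(h^{2m+2}) \tag{9}$$
uniformly on precompact subsets of $H^m$.

Suppose first that $m\ge1$. Let $\mathcal A=\bigcap_{j\le2m}C^j([-\delta,\delta];H^{m-j})$, with norm $\sum_j\delta^j\sup_h\|\partial_h^jf\|_{H^{m-j}}$. By (7) and the Leibniz rule, $\mathcal A$ is an algebra with a constant independent of $\delta\le1$. Multiplication by $h$ has norm $O(\delta)$. Since $|\partial_h^j(1+ih\xi)^{-1}|\le j!|\xi|^j$, the operators $R_{\pm h}$ are bounded on $\mathcal A$, uniformly in $\delta$.

For $q$ in a bounded subset of $H^m$ and $\delta$ small, the equation for $\gamma$ is thus solved by contraction in $\mathcal A$, smoothly in $q$. By uniqueness, this is the solution found above. Hence
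$$P=\Pi+h\begin{pmatrix}0&R_hq\\-\sigma(R_{-h}q)^T&0\end{pmatrix}+h^2F,$$
where $F\in\mathcal A$ depends continuously on $q$. Taylor's formula for $F$ in $H^{-m}$, together with (9), gives (a). The average in (8) is bounded in $C^{2m}[-\delta,\delta]$, which gives (b). Taking $m$ large gives (c).

Now let $m=0$. Since $\|\Gamma\|_\infty=O(|h|^{1/2})$, we have $\gamma=R_hq+O(h)$ in $L^2$. Thus $\gamma\to q$ in $L^2$ uniformly on precompact sets, and the diagonal blocks of (4) satisfy (a) in $L^1\subset H^{-1}$. The off-diagonal blocks differ from their linear parts by $O(|h|^{5/2})$ in $L^1$, so (9) completes (a). The last term of (8) is at most $\|q\|^2\|\Gamma\|_\infty^2=O(h)$. It is $O(h^2)$ on bounded subsets of $L^4$, because $\|\gamma\|_{L^4}\le2\|q\|_{L^4}$. ∎

## III. Conserved Quantities and The Commuting Flows

For $\mathcal K\subset C^\infty$, let $\mathcal K^*$ consist of all smooth $q'$ such that, for some $q\in\mathcal K$, we have $\|q'\|=\|q\|$ and $\alpha(h;q')=\alpha(h;q)$ for every admissible $h$. This set is $O(2)$-invariant.

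**Lemma 2.** *If $\mathcal K$ is bounded in $H^m$ for an integer $m\ge0$, so is $\mathcal K^*$. If $\mathcal K$ is precompact in $H^s$, $s\ge0$, so is $\mathcal K^*$.*

*Proof.* The functions $q$ and $q'$ have the same $\alpha_j$. For $m\ge1$, $(-1)^m\alpha_{2m}$ is $\|\partial^mq\|^2$ plus integrals of monomials of degree $d\ge4$ with $2m+2-d$ derivatives. After integration by parts, the Gagliardo–Nirenberg inequality bounds these by $C(\|q\|)\|q\|_{H^m}^{(2m+1-d/2)/m}$. The exponent is less than two, which proves the first claim.

Let $s=m+\theta$ with $0\le\theta<1$. Lemma 1(b) gives
$$N_h(q')\le N_h(q)+C|h|^\nu. \tag{10}$$
If $\theta=0$, the right side tends to zero uniformly on $\mathcal K$. The high frequency tails of $\mathcal K^*$ are then uniformly small in $H^m$, as required.

If $0<2\theta<\nu$, integrate (10) against $h^{-1-2\theta}dh$ over $(0,\varepsilon)$. This produces the weight
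$$|\xi|^{2s}\int_0^{\varepsilon|\xi|}\frac{y^{1-2\theta}}{1+y^2}\,dy.$$
It is at most $C|\xi|^{2s}$, at least $c|\xi|^{2s}$ for $|\xi|\ge1/\varepsilon$, and tends to zero with $\varepsilon$ for fixed $\xi$. The tails are therefore uniformly small in $H^s$. In the remaining case, $m=0$ and $\theta\ge1/2$, first apply this with $\theta=1/4$. That gives an $L^4$ bound, which allows $\nu=2$. ∎

**Lemma 3.** *Let $q$ and $\dot q$ be smooth and $h=1/\lambda$ admissible. Suppose that $Q(\dot q)=V_x+[V,U(\lambda)]$ for a smooth periodic $V$. Then the derivatives in the direction $\dot q$ satisfy*
$$\dot\alpha(h)=0,\qquad\dot P=[V,P],\qquad\dot\Gamma=V^{12}+V^{11}\Gamma-\Gamma(V^{21}\Gamma+V^{22}). \tag{11}$$

*Proof.* Let $a=\lambda-\sigma q\cdot\Gamma$ and $b=V^{21}\Gamma+V^{22}$. Then $\dot\psi-V\psi+b\psi=(\Delta^T,0)^T$ for some $\Delta$. By (5) and the hypothesis, the operator $\partial-U+a$ maps this column to $(b_x-\dot a)\psi$. The last component gives $b_x-\dot a=\sigma q\cdot\Delta$. The other components then say that $\Delta$ solves the linearization of (2). Hence $\Delta=0$ and $\langle\dot a\rangle=0$. The same argument shows that $\dot\eta+\eta V$ is a multiple of $\eta$, and the formula for $\dot P$ follows. ∎

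The hierarchy is generated by $P$ in the classical way [14]:
$$q_t=X_k(q):=P_{2k+2}^{12},\qquad V_k(\lambda)=-\sum_{j=0}^{2k+1}\lambda^{2k+1-j}P_j. \tag{12}$$
Indeed, (5) gives $\partial P_j=[\Pi,P_{j+1}]+[Q,P_j]$, and (4) gives $P^{21}(h)=\sigma P^{12}(-h)^T$. Therefore
$$\partial V_k+[V_k,U]=-[\Pi,P_{2k+2}]=Q(X_k).$$
The first two fields are $X_0=-q_x$ and $X_1=-q_{xxx}-3\sigma\big(|q|^2q_x+(q\cdot q_x)q\big)$, and the latter is (1).

Let $\operatorname{ev}$ denote the even part in $\varepsilon$, and define
$$Y_\varepsilon=\operatorname{ev}P^{12}(\varepsilon)\sim\sum_{j\ge0}\varepsilon^{2j+2}X_j,\qquad B_\varepsilon(\lambda)=-\operatorname{ev}\frac{\varepsilon P(\varepsilon)}{1-\varepsilon\lambda}.$$
By (5), $Q(Y_\varepsilon)=\partial B_\varepsilon+[B_\varepsilon,U]$. So the fields $X_k$ and $Y_\varepsilon$ conserve $\alpha(h)$, the values $h=\pm\varepsilon$ being included by continuity. The $(1,1)$ block of (5) gives
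$$\partial\operatorname{ev}P^{11}(\varepsilon)=\sigma(Y_\varepsilon q^T+qY_\varepsilon^T).$$
Hence all these fields also conserve the matrix
$$M=\langle qq^T\rangle,\qquad\text{whose eigenvalues are}\quad\langle|u|^2\rangle\pm|\langle u^2\rangle|. \tag{13}$$
For $\varepsilon'\ne\pm\varepsilon$, Lemma 3 gives
$$dY_{\varepsilon'}[Y_\varepsilon]=\frac14\sum_{a=\pm\varepsilon,\ b=\pm\varepsilon'}\frac{ab}{a-b}\,[P(a),P(b)]^{12},$$
which is symmetric in $\varepsilon,\varepsilon'$. Expanding by Lemma 1(c), we see that all the $X_j$ and $Y_\varepsilon$ commute.

*Proof of part 1.* Fix $k$. Solve the Vandermonde system $\sum_{l=1}^{k+1}c_l\,l^{-2j-2}=\delta_{jk}$, $0\le j\le k$, and put
$$X^\varepsilon=\varepsilon^{-2k-2}\sum_lc_lY_{\varepsilon/l},\qquad V^\varepsilon=\varepsilon^{-2k-2}\sum_lc_lB_{\varepsilon/l}.$$
Then $X^\varepsilon-X_k=O(\varepsilon^2)$ on bounded subsets of $C^\infty$. On a given ball of $L^2$ and for small $\varepsilon$, the field $X^\varepsilon$ is Lipschitz, maps $H^m$ smoothly to $H^{m+1}$, and conserves $\|q\|$. Its flow $\Theta_\varepsilon^t$ is thus global and preserves smoothness.

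For smooth $q_0$, the curves $\Theta_\varepsilon^tq_0$ stay in $\{q_0\}^*$, which is bounded in $C^\infty$. By the Arzelà–Ascoli theorem, a subsequence converges to a global smooth solution of (12).

If $q(t)$ is any smooth solution with datum $q_0$, commutativity gives
$$\frac{dr}{d\tau}=(X_k-X^\varepsilon)(r),\qquad r(\tau)=\Theta_\varepsilon^{t-\tau}q(\tau)\in\{q_0\}^*. \tag{14}$$
Thus $q(t)=\lim_{\varepsilon\to0}\Theta_\varepsilon^tq_0$, which proves uniqueness. Uniqueness and Lemma 2 make every $\Phi_j^t$ continuous on $C^\infty$. Since $\Theta_\varepsilon^\tau$ maps solutions of the $j$th equation to solutions, it commutes with $\Phi_j^t$, and so does its limit $\Phi_k^\tau$. All the flows preserve $\mathcal K^*$, so Lemma 2 gives the precompactness. ∎

## IV. Gauge Invariants and The Flows Modulo a Phase

Lemma 1(a), with $m=k-1$, controls every term of $V_k$ except $V_k(0)=-P_{2k+1}$. We therefore look for quantities whose evolution involves only $W(\lambda)=V(\lambda)-V(0)$. Since
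$$B_\varepsilon(\lambda)-B_\varepsilon(0)=-\operatorname{ev}\frac{\lambda\varepsilon^2P(\varepsilon)}{1-\varepsilon\lambda}=\sum_{j\le k}\varepsilon^{2j+2}W_j(\lambda)+o(\varepsilon^{2k+2})\quad\text{in }H^{-k},$$
we have, for each fixed $\lambda$,
$$\|W^\varepsilon(\lambda)-W_k(\lambda)\|_{H^{-k}}\to0\quad\text{uniformly on precompact subsets of }H^{k-1}. \tag{15}$$

Let $T(x,y;\lambda)$, for $x,y\in\mathbb R$, solve $T_x=U(\lambda)T$ with $T(y,y;\lambda)=I$. Set
$$\Xi=T(x,y;\lambda)T(y,x;0),\qquad\tilde\Xi=T(y,x;0)T(x,y;\lambda),\qquad Z(x,y;\lambda)=\operatorname{tr}\Xi.$$
Up to normalization, $Z$ is the trace of the transfer matrix of the Landau–Lifshitz Lax operator of [2]. It is $O(2)$-invariant and continuous in $q\in L^2$. Along a motion with Lax matrix $V$ we have $T_t=V(x)T-TV(y)$, and hence
$$Z_t=\operatorname{tr}\big(W(x)\Xi\big)-\operatorname{tr}\big(W(y)\tilde\Xi\big). \tag{16}$$
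For $q$ bounded in $H^{k-1}$, the two factors of $T(x,y)=T(x,0)T(0,y)$ are bounded in $H^k_{\rm loc}$. So, for $\chi\in C_c^\infty(\mathbb R^2)$,
$$\Big|\frac d{dt}\iint\chi Z\,dx\,dy\Big|\le C\|W(\lambda)\|_{H^{-k}}. \tag{17}$$

**Lemma 4.** *If $q,q'\in L^2$ have the same $Z$ for all $x,y,\lambda$, then $q'=Oq$ for a constant $O\in O(2)$.*

*Proof.* Let $x<y$ and $\Pi'=I-\Pi$. The matrix $\hat T(y)=e^{-\lambda(y-x)}T(y,x;\lambda)$ satisfies
$$\hat T(y)=e^{-\lambda(y-x)\Pi'}+\int_x^ye^{-\lambda(y-z)\Pi'}Q(z)\hat T(z)\,dz.$$
By Gronwall's inequality it stays bounded as $\lambda\to+\infty$. Dominated convergence gives $\Pi'\hat T\to0$, and then $\hat T\to\Pi$ because $\Pi Q=\Pi Q\Pi'$. Thus $Z$ determines $n(x,y)=T^{22}(x,y;0)$ for $x<y$.

The equation for the last column of $T(x,y;0)$ gives
$$n_x(x,y)=\sigma\int_x^yq(x)\cdot q(z)\,n(z,y)\,dz.$$
For almost every $x$, the function $f(z)=q(x)\cdot q(z)-q'(x)\cdot q'(z)$ therefore satisfies $\int_x^yf(z)n(z,y)\,dz=0$ for all $y>x$. Now $n(y,y)=1$, and $|n_y(z,y)|\le C|q(y)|$ locally. Differentiation in $y$ gives $|f(y)|\le C|q(y)|\int_x^y|f|$, so $f=0$. It follows that $|\langle\chi q\rangle|=|\langle\chi q'\rangle|$ for all real $\chi\in L^2$, which proves the lemma. ∎

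*Proof of part 2, and of regularity when $\langle u_0^2\rangle\neq0$ or $u_0=0$.* Let $\mathcal K$ be a sequence of smooth data tending to $q_0$ in $H^s$, $s\ge k-1$, and let $q_n(t)$ be the solutions. They lie in $\mathcal K^*$, whose closure is compact in $H^s$. On this closure the $L^2$ and $H^s$ metrics are uniformly equivalent, so it suffices to work in $L^2$. The case $q_0=0$ follows from conservation of the norm.

Put $d(q,q')=\min_{O\in O(2)}\|q-Oq'\|$. Apply (17) and (15) to the motion (14), whose Lax matrix is $V_k-V^\varepsilon$. The values of each functional $\iint\chi Z$ at $q_n(t)$ and at $\Theta_\varepsilon^tq_n(0)$ then differ by $o(1)$ as $\varepsilon\to0$, uniformly in $n$ and $|t|\le t_0$. By Lemma 4 and compactness,
$$\sup_n\sup_{|t|\le t_0}d\big(q_n(t),\Theta_\varepsilon^tq_n(0)\big)\to0.$$
For fixed $\varepsilon$, the flow $\Theta_\varepsilon^t$ is Lipschitz in $L^2$. Letting first $n,n'\to\infty$ and then $\varepsilon\to0$, we find matrices $O=O(n,n',t)\in O(2)$ with
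$$q_n(t)=Oq_{n'}(t)+o(1),\qquad OM_0O^T=M_0+o(1), \tag{18}$$
uniformly for $|t|\le t_0$. Here $M_0=M(q_0)$, and the second relation follows from the first and the conservation of $M$.

Suppose that $\langle u_0^2\rangle\ne0$. By (13), $M_0$ has distinct eigenvalues, so its stabilizer in $O(2)$ has four elements. The matrix $O$ lies within $o(1)$ of one of them. Therefore
$$\|q_n(t)-q_{n'}(t)\|^2=\operatorname{tr}\big((O-I)M_0(O-I)^T\big)+o(1)$$
stays within $o(1)$ of a fixed finite set. This quantity is continuous in $t$ and is $o(1)$ at $t=0$. So it is $o(1)$ throughout, and the solutions form a Cauchy sequence.

Suppose instead that $\langle u_0^2\rangle=0$, so that $M_0=\mu I$ with $\mu>0$. Then
$$\det\langle q_n(t)q_{n'}(t)^T\rangle=\mu^2\det O+o(1).$$
Continuity in $t$ forces $\det O=1$, so the solutions are Cauchy modulo a phase. ∎

## V. Dynamics of The Phase

Put $p=\partial^{k-1}q$, and define $\omega$ by
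$$p_xp^T-pp_x^T=\omega J,\qquad\text{that is,}\qquad\omega=2\operatorname{Im}(\partial^{k-1}\bar u\,\partial^ku).$$
The next lemma shows that $\omega$ is the only term in the evolution of $\Gamma$ that needs $k-1/2$ derivatives.

**Lemma 5.** *Fix $h$. Let $\varphi(x,z)\in\mathbb R^2$ be smooth for $x\in\mathbb T$ and $z$ in an open subset of $\mathbb R^2$, with $D_z\varphi$ symmetric. Write $\varphi=\varphi(x,\Gamma)$. Along smooth solutions of (12),*
$$\langle\varphi\cdot\Gamma_t\rangle=\kappa\langle(\varphi\cdot J\Gamma)\,\omega\rangle+G(q),\qquad\kappa=(-1)^k\sigma(k+\tfrac12). \tag{19}$$
*The functional $G$ is continuous in $H^{k-3/4}$ wherever $h$ is admissible and $\varphi(x,\Gamma)$ is defined.*

*Proof.* Let $\simeq$ denote equality modulo continuous maps from $H^{k-3/4}$ to $H^{-k}$. Such errors contribute only to $G$, because $\Gamma\in H^k$. Lemma 1(a) gives $V_k\simeq-P_{2k+1}$.

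For $k\ge2$, by (7), monomials with at most $2k-2$ derivatives are negligible, and so are their first derivatives. This removes the terms of degree at least three, and lets us move derivatives between the factors in (6). For $k=1$ no derivative needs to be moved, and the cubic terms are negligible since $H^{1/4}\subset L^4$. Thus
$$V_k^{12}\simeq-\partial^{2k}q,\qquad V_k^{21}\simeq\sigma\partial^{2k}q^T,\qquad V_k^{11}\simeq(-1)^k\sigma k\,\omega J,\qquad V_k^{22}\simeq0.$$
By (11),
$$\Gamma_t\simeq-A\,\partial^{2k}q+(-1)^k\sigma k\,\omega J\Gamma.$$
The first term contributes $(-1)^{k+1}\langle p_x\cdot\partial^k(A\varphi)\rangle$ to (19). Modulo continuous maps from $H^{k-1}$ to $H^1$, (3) gives $\partial^k\Gamma=Ap$, and so $\partial^k(A\varphi)=Lp$, where
$$L=A(D_z\varphi)A+\sigma(\Gamma\cdot\varphi)A+(\Gamma\cdot\varphi)\Gamma\Gamma^T+\sigma\Gamma\varphi^T.$$
For the symmetric part $L_s$ we have $\langle p_x\cdot L_sp\rangle=-\frac12\langle p\cdot(\partial L_s)p\rangle$. This is continuous in $H^{k-3/4}$, since $p\in L^4$ and $\partial L_s\in L^2$. The antisymmetric part is $\frac\sigma2(\Gamma\varphi^T-\varphi\Gamma^T)$, and it contributes $(-1)^k\frac\sigma2\langle(\varphi\cdot J\Gamma)\omega\rangle$. Adding the contributions gives (19). ∎

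*Proof of regularity for $s\ge k-1/2$.* Let $q_n(t)$ be as in section IV, with $q_0\ne0$, and fix an $h$ admissible for all of them. For a scalar test function $\chi$, put $F_\chi(q)=\langle\chi\Gamma\rangle\in\mathbb R^2$. The expression $\langle w\omega\rangle$ is continuous for $w\in H^1$ and $p\in H^{1/2}$. So Lemma 5 gives
$$\frac d{dt}F_\chi(q)=G_\chi(q), \tag{20}$$
where $G_\chi$ is continuous in $H^{k-1/2}$ and commutes with rotations.

By (3), the $F_\chi$ separate the points of the compact closure of $\mathcal K^*$. Hence (20) makes the curves $q_n(t)$ equicontinuous in $H^s$. Every subsequence then has a limit point in $C([-t_0,t_0];H^s)$, and this limit satisfies (20).

By part 2, any two limits are related by $q'(t)=e^{\theta(t)J}q(t)$, with $\theta$ continuous and $\theta(0)=0$. Near any given time, choose $\chi$ with $F_\chi(q(t))\ne0$. Equation (20) for both limits shows that $\theta$ is $C^1$ there and that $\dot\theta\,JF_\chi(q')=0$. So $\theta=0$, and the whole sequence converges. ∎

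The negative statement requires control of $\langle\omega\rangle$, which is not conserved. On the set $\langle u^2\rangle=0$ it can be completed to a nonlocal conserved quantity. Let $\partial^{-1}$ be the multiplier $1/(i\xi)$, set to zero at $\xi=0$.

**Lemma 6.** *On smooth functions with $\langle u^2\rangle=0$, all the flows conserve*
$$\beta=\operatorname{Im}\big\langle\bar uu_x+\sigma\bar u^2\,\partial^{-1}(u^2)\big\rangle.$$
*For $k\ge2$ they also conserve $\beta\langle\omega\rangle+E(q)$, where $E$ is rotation invariant and continuous in $H^{k-1}$.*

*Proof.* The matrix $T(1,0;\lambda)$ evolves by conjugation. By (5), one of its eigenvalues is $e^{\lambda-\sigma h\alpha}$, which is conserved. If $\Psi_x=U\Psi$, then $w=\Psi^1-\Gamma\Psi^2$ satisfies $w_x=h\rho w$ with $\rho=\sigma\gamma q^T$. The Floquet multipliers of this equation are the other two eigenvalues, so they are conserved as well.

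By contraction in the algebra $\mathcal A$ of Lemma 1, solve
$$F=I+h\,\partial^{-1}(\rho F-F\ell),\qquad\ell=\langle\rho F\rangle.$$
Then $Fe^{h\ell x}$ is a fundamental matrix for $w$. So the eigenvalues of $\ell(h)\sim\sum\ell_jh^j$ are conserved for small $h$. In particular $\operatorname{tr}(\ell^\circ)^2$ is conserved, where $\circ$ denotes the traceless part.

In complex notation $qq^Tz=|u|^2z+u^2\bar z$. This gives $\ell_0^\circ=\sigma M^\circ=0$ and
$$\ell_1=-\sigma\langle q_xq^T\rangle+\langle qq^T\partial^{-1}(qq^T)\rangle=-\sigma\beta J.$$
The coefficient of $h^2$ in $\operatorname{tr}(\ell^\circ)^2$ is thus $-2\beta^2$, so $\beta$ is conserved.

For $k\ge2$ take $m=k-1$. We have $\ell=\sigma\langle(R_hq)q^T\rangle+h\langle f\rangle$, where $f\in\mathcal A$ depends continuously on $q\in H^{k-1}$. Hence $\ell_j$ is continuous in $H^{k-1}$ for $j\le2k-2$, and so is $\ell_{2k-1}-\frac12(-1)^k\sigma\langle\omega\rangle J$. The coefficient of $h^{2k}$ is
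$$2\operatorname{tr}(\ell_1\ell_{2k-1})+\sum_{j=2}^{2k-2}\operatorname{tr}(\ell_j^\circ\ell^\circ_{2k-j})=2(-1)^k\big(\beta\langle\omega\rangle+E\big),$$
with $E$ as stated. ∎

*End of the proof of part 3.* Let $k-1\le s<k-1/2$, $u_0\ne0$ and $\langle u_0^2\rangle=0$. We first approximate $u_0$ in $H^s$ by trigonometric polynomials $v$ such that
$$\langle v^2\rangle=0,\qquad v\text{ has no zeros},\qquad\beta(v)\ne0. \tag{21}$$
This takes three steps, each of which preserves the conditions already achieved.

- Since $u_0$ is not constant, there is $\xi\neq0$ with $\langle u_0e^{i\xi x}\rangle\ne0$. Take a trigonometric polynomial $v$ near $u_0$ and subtract $\langle v^2\rangle e^{i\xi x}/(2\langle ve^{i\xi x}\rangle)$. This gives the first condition.
- Add $\delta e^{iNx}$, with $N\in2\pi\mathbb N$ beyond the spectrum of $v$. The curve $-ve^{-iNx}$ has zero area, so almost every small complex $\delta$ gives the second condition.
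- Add $\delta'e^{iN'x}$, with $N'$ larger still and $\delta'$ real. Then $\beta$ is a polynomial in $\delta'$ with leading term $-\sigma\delta'^4/(2N')$, so a suitable small $\delta'$ gives the third condition.

Fix $v$ as in (21) and $a>0$, and put
$$v_N=v+aN^{1/2-k}e^{iNx}.$$
For large $N$ we have $\langle v_N^2\rangle=0$ and $\langle\omega(v_N)\rangle=\langle\omega(v)\rangle+2a^2$. Also $v_N\to v$ in $H^{s'}$ for every $s'<k-1/2$. Let $q_N(t)$ and $q(t)$ be the solutions with data $v_N$ and $v$. By part 2,
$$q_N(t)=e^{\theta_N(t)J}q(t)+o(1)\quad\text{in }H^{k-3/4}, \tag{22}$$
uniformly on $[0,t_0]$. We may take $\theta_N$ to be the continuous argument of $\langle\Phi_k^tv_N\,\overline{\Phi_k^tv}\rangle$, with $\theta_N(0)=0$.

Lemma 6 and (22) give
$$\langle\omega(q_N(t))\rangle=\langle\omega(q(t))\rangle+2a^2+o(1). \tag{23}$$
For $k=1$ this holds because $\beta-\frac12\langle\omega\rangle$ is rotation invariant and continuous in $L^2$. For $k\ge2$ it follows from the second conserved quantity, since $\beta(v_N)\to\beta(v)\ne0$.

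Since $\gamma\to q$ uniformly as $h\to0$, we can fix $h$ and $0<t_1\le t_0$ so that $\Gamma(q(t))$ has no zeros for $0\le t\le t_1$. This choice is independent of $a$. Lemma 5 with $\varphi=Jz/|z|^2=\nabla\arg z$ gives
$$\frac d{dt}\langle\arg\Gamma\rangle=\kappa\langle\omega\rangle+G(q).$$
Here $G$ is rotation invariant, because the other two terms are. Integrate this identity for $q_N$ and for $q$, and subtract. By (22) and (23),
$$\theta_N(t)\to2\kappa a^2t\qquad(0\le t\le t_1).$$
Choose $a$ with $2|\kappa|a^2t_1=\pi$. Then $q_N(t_1)\to-q(t_1)$ in $L^2$. Letting $v\to u_0$ and taking a diagonal sequence gives the data $u_n,u_n'$ of the theorem. The matching upper bound $2\|u_0\|$ follows from conservation of the norm. ∎

## VI. Failure of Continuity Below $H^{k-1}$

We now prove part 4. Real data stay real, by uniqueness and reflection symmetry, so we write $q=(v,0)^T$ and $p=\partial^{k-1}v$. Let $v(t)$ be the solution with a smooth nonconstant datum $v(0)$, and let $v_N(t)$ have the datum $v(0)+N^{1-k}\cos Nx$. These data tend to $v(0)$ in $H^s$ for $s<k-1$. By Lemma 2 the solutions are bounded in $H^{k-1}$.

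Suppose that the flow is regular modulo a phase at $v(0)$. For real functions the optimal phase is $\pm1$, and continuity in $t$ selects $+1$. Hence $v_N(t)\rightharpoonup v(t)$ in $H^{k-1}$. The nonquadratic part of $\alpha_{2k-2}$ is weakly continuous along such sequences, so its conservation gives $\|p_N(t)\|^2\to\|p(t)\|^2+\frac12$. Along a subsequence,
$$p_N^2\,dx\,dt\rightharpoonup p^2\,dx\,dt+e_t(dx)\,dt,\qquad e_t(\mathbb T)=\tfrac12.$$

We pass to the limit in (16), tested against a smooth function. The factors of the transfer matrices are bounded in $H^k_{\rm loc}$, and so converge in $H^{k-1/4}_{\rm loc}$. For $k\ge2$, (7) with $r=k-5/4$ allows passage to the limit in all monomials with at most $2k-3$ derivatives, and in their first derivatives. For $k=1$ the terms $P_0$ and $P_1$ pass to the limit directly. By (6), what remains of $W_k$ is
$$-\lambda\Big([\Pi,\partial^{2k-1}Q]+(2k-1)(-1)^{k-1}\sigma p^2D\Big),\qquad D=\operatorname{diag}(-1,0,1).$$

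Integrate the first term by parts $k$ times. With $\hat p=\partial^{k-1}Q$, we have $\partial_x^k\Xi=[\hat p(x),\Xi]$ and $\partial_y^k\tilde\Xi=[\hat p(y),\tilde\Xi]$, up to terms bounded in $H^1_{\rm loc}$ in that variable. Those terms converge strongly in $L^2_{\rm loc}$. Since $[[\Pi,\hat p],\hat p]=-2\sigma p^2D$, the net effect is to replace $2k-1$ by $2k+1$.

The limit $v$ satisfies (16) itself, so the contribution of $e_t$ must vanish. For almost every $t$ and every $\lambda$, therefore,
$$\operatorname{tr}(D\Xi)\,e_t(dx)\,dy=\operatorname{tr}(D\tilde\Xi)\,dx\,e_t(dy).$$
Differentiate at $\lambda=0$, where $T(x,z;0)=\exp\int_z^xQ$. With $c=\cos$ for $\sigma=1$ and $c=\cosh$ for $\sigma=-1$, we obtain
$$a\,e_t(dx)\,dy=b\,dx\,e_t(dy),\qquad a=\int_y^xc\Big(2\int_z^xv\Big)dz,\quad b=\int_y^xc\Big(2\int_y^zv\Big)dz. \tag{24}$$
For small $\delta=x-y>0$, Taylor expansion gives
$$a=\delta+O(\delta^3),\qquad a-b=-\frac\sigma3\,v(y)v_x(y)\,\delta^4+O(\delta^5).$$

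Dividing (24) by $a$ and integrating against a test function of $y$ shows that $e_t$ has a smooth density. Since $b/a=1+O(\delta^3)$, this density has zero derivative, and so equals $1/2$. Then $a=b$, which forces $vv_x=0$. Thus $v(t)$ is constant in $x$ for almost every $t$, and by continuity so is $v(0)$. This contradiction completes the proof. ∎

## VII. Conclusion

The generating function of the Sasa–Satsuma charges is defined on $L^2(\mathbb T)$ and controls every $H^s$ norm with $s\ge0$, uniformly in time. With the gauge invariants $Z$, it identifies the phase space of each flow of the hierarchy. The flow of order $2k+1$ is global and continuous on $H^{k-1}$ modulo a phase, and on no larger Sobolev space. For $k-1\le s<k-1/2$, the conserved quantity $\int u^2dx$ fixes the phase whenever it is nonzero. When it vanishes and $u\neq0$, arbitrarily small perturbations reverse the sign of the solution in arbitrarily short time. For the SSE itself this gives global well-posedness in $L^2$ on an explicit open, dense, invariant set, half a derivative below the threshold for general data.

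The rough solutions obtained here are unique as limits of smooth ones. Uniqueness in a class of distributional solutions, and the construction of action-angle variables for the periodic problem, are not addressed.
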